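\documentclass[]{article}
\usepackage{amsmath, amsfonts, amssymb, fullpage, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Model-independent and global Pyragas control of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
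\maketitle

\begin{abstract}
The Pyragas control term can be formed from the period and the symmetry of a periodic orbit alone. Known stabilization results, however, adapt the gain to the orbit, and they are local. We remove both restrictions by letting the gain depend on time. We construct one scalar gain function with which (equivariant) Pyragas control stabilizes every periodic orbit with a simple trivial multiplier, for every $C^2$ vector field in every dimension. We also determine exactly which compact sets of multipliers admit a common periodic scalar gain. For nondegenerate dissipative systems, we construct random matrix gains under which the solution converges almost surely to a periodic orbit of the uncontrolled system, from every non-equilibrium initial state in a prescribed ball. If the damping is superlinear, one random gain serves all such systems of a given dimension and symmetry, and all non-equilibrium initial states. The proofs use the delay line as a programmable memory, in which a suitable gain carries out an arbitrary explicit Runge--Kutta scheme.
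\end{abstract}

\section{Introduction}

Pyragas \cite{Pyr92} proposed to stabilize an unstable periodic solution $x_\ast$ of an ordinary differential equation (ODE)
\begin{equation}\label{eq:ode}
\dot x(t) = f(x(t)), \qquad f:\R^N\to\R^N,
\end{equation}
by feeding back the difference between the present state and the state one period earlier. If $f$ commutes with an orthogonal matrix $h$ and $x_\ast(t+\theta)=hx_\ast(t)$, the same idea leads to \textbf{equivariant Pyragas control} \cite{FFHS10},
\begin{equation}\label{eq:pyragas}
\dot x(t) = f(x(t)) + B\left[x(t)-hx(t-\theta)\right].
\end{equation}
The original scheme is the case in which $h=I$ and $\theta$ is the period. The feedback vanishes on $x_\ast$, so the gain $B$ affects the stability of this solution but not its existence.

The attraction of the method is that the bracket in \eqref{eq:pyragas} can be formed without a model: it involves $h$ and $\theta$, but neither $f$ nor $x_\ast$. Ideally, one would connect the controller to an unknown system in an unknown state, and the system would settle on the periodic orbit. The available theory is far from this ideal. The gain still has to be chosen, and the right choice depends on the linearization around $x_\ast$. Moreover, the theory only covers solutions that start close to $x_\ast$.

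For constant gains, the dependence on the orbit cannot be avoided. The odd-number limitation of Nakajima \cite{Nak97} does not hold for autonomous systems \cite{FFG+07}, but it leaves a condition that couples the gain to the orbit \cite{HA12}. For $h=I$, a constant scalar gain never stabilizes an orbit with a real Floquet multiplier larger than one \cite{dWS21}. In the positive direction, de Wolff \cite{dW22} proved that a suitable constant scalar gain stabilizes a discrete wave if the trivial eigenvalue of its twisted monodromy operator is simple and all other eigenvalues lie in the open unit disc or in $(-e^2,-1)$. That theorem is the starting point of the present article.

Time-dependent gains are known to help. Oscillating and periodically switched gains appear in \cite{SS97, Leo14, PP16, CHT18}. Sieber \cite{Sie16} showed that, under a controllability condition, a periodic gain and a single input suffice to stabilize a periodic orbit by \emph{extended} delayed feedback, which uses all multiples of the period as delays. In these works the gain is again fitted to the orbit, and the stability analysis is local.

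\medskip

We keep the linear control term and the single delay of \eqref{eq:pyragas}, and we let the gain be a function of time that is fixed in advance. We prove three theorems.
\begin{itemize}
\item There is \emph{one} scalar gain function that stabilizes \emph{every} periodic orbit with a simple trivial eigenvalue, whatever the vector field, the dimension and the symmetry (Theorem \ref{thm:universal}).
\item A periodic scalar gain stabilizes all orbits with nontrivial eigenvalues in a given compact set if and only if this set does not separate $1$ from $\infty$ (Theorem \ref{thm:periodic}).
\item For nondegenerate dissipative systems, a random matrix gain also \emph{finds} the orbit: solutions that start far away converge almost surely to a periodic solution with the prescribed symmetry, and the control force tends to zero. For superlinearly damped systems, the same random gain works for every system and every initial state that is not an equilibrium (Theorem \ref{thm:global}).
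\end{itemize}
We are not aware of an earlier result on Pyragas control in which the gain is independent of the system, or in which convergence from distant initial states is proved for a general class of ODE. Our theorems are existence results. They use feedback in all components of the state, as in \cite{dW22}, and the gains can be very large.

The main new tool is Lemma \ref{lem:program}. The history segment can store finitely many points, and pulses in the gain form affine combinations of them. Between the pulses, the uncontrolled system applies its own period map. In this way the controlled system can carry out any explicit Runge--Kutta scheme for the displacement of the period map. We combine this with several known ideas. Switching off the feedback for one delay interval, which makes the dynamics finite dimensional, is the act-and-wait principle \cite{Ins06, PP16, CHT18}. Polynomials that equal one at $1$ and are small on the spectrum underlie semi-iterative methods \cite{ENV85}. Difference quotients replace Jacobians as in \cite{KK04}. Linear periodic controllers that probe an unknown linear plant and approximate a plant-dependent feedback were developed in \cite{LM02, Mil06}; Proposition \ref{prop:approx} is a nonlinear statement in that spirit.

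\medskip

Section \ref{sec:setting} contains the precise statements. Sections \ref{sec:blocks} and \ref{sec:rk} explain how we assemble gains and how we program the delay line. We treat scalar gains in Section \ref{sec:scalar}, and we prove the global theorem in Sections \ref{sec:approx} and \ref{sec:random}.

\section{Setting and statement of the main results}\label{sec:setting}

Throughout, $h\in O(N)$, and all vector fields satisfy $f(hx)=hf(x)$. We use the Euclidean norm and the associated operator norms, and we write $\BB_R=\{x\in\R^N \mid |x|\le R\}$. We rescale time so that $\theta=1$. A gain $B(t)$ for the delay $1$ corresponds to the gain $\theta^{-1}B(t/\theta)$ for the delay $\theta$. The controlled system is then
\begin{equation}\label{eq:control}
\dot x(t)=f(x(t))+u(t), \qquad u(t)=B(t)\left[x(t)-hx(t-1)\right],
\end{equation}
with continuous initial histories.

By a \textbf{wave} we mean a nonconstant periodic solution $x_\ast$ of \eqref{eq:ode} with $x_\ast(t+1)=hx_\ast(t)$. This includes the discrete waves of \cite{dW22} and, for $h=I$, every periodic orbit whose period is the delay. Let $\phi_t$ be the flow of \eqref{eq:ode}. Wherever $\phi_1$ is defined, we put
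\[
P(x)=h^{-1}\phi_1(x), \qquad F(x)=P(x)-x, \qquad Z_f=\{x \mid F(x)=0\},
\]
and we call $F$ the \textbf{displacement}. The orbit of a wave lies in $Z_f$. The matrix $Y_h=DP(x_\ast(0))$ is the \textbf{twisted monodromy operator} of \cite{dW22}; for $h=I$ its eigenvalues are the Floquet multipliers. It has the \textbf{trivial eigenvalue} $1$, with eigenvector $\dot x_\ast(0)$. We call the wave \textbf{simple} if this eigenvalue is algebraically simple.

\begin{defn}
A solution of \eqref{eq:control} \textbf{converges to the wave} $x_\ast$ if it exists for all future times and, for some $\alpha\in\R$,
\[
|x(t)-x_\ast(t+\alpha)|+|u(t)|\to0 \qquad \text{as } t\to\infty.
\]
The gain $B$ \textbf{stabilizes} $x_\ast$ if for all $t_0\ge0$ and $\varepsilon>0$ there is a $\delta>0$ with the following property. For every $\alpha\in\R$, a solution with $|x(t)-x_\ast(t+\alpha)|\le\delta$ on $[t_0-1,t_0]$ satisfies $|x(t)-x_\ast(t+\alpha)|\le\varepsilon$ for all $t\ge t_0$, and converges to $x_\ast$.
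\end{defn}

\begin{theorem}\label{thm:universal}
There is a smooth function $b:[0,\infty)\to\R$ with the following property. For every $N$, every $h\in O(N)$ and every $C^2$ vector field $f$, the scalar gain $B(t)=b(t)I$ stabilizes every simple wave of $f$.
\end{theorem}

So the same function stabilizes every hyperbolic periodic orbit of every ODE, once the time axis is scaled to the period. Such a function is necessarily unbounded, as we show at the end of Section \ref{sec:scalar}. The next theorem says how much information is needed for a periodic gain.

\begin{theorem}\label{thm:periodic}
Let $K\subset\CC\setminus\{1\}$ be nonempty, compact and invariant under complex conjugation. The following statements are equivalent.
\begin{enumerate}
\item The point $1$ lies in the unbounded component of $\CC\setminus K$.
\item There is a smooth scalar gain with integer period which, for all $N$, $h$ and $f\in C^2$, stabilizes every simple wave whose nontrivial eigenvalues lie in $K$.
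\end{enumerate}
If they hold, the gain can be chosen so that the convergence is exponential.
\end{theorem}

For the global result we make the following assumptions.

\begin{hyp}\label{hyp:global}\hfill
\begin{enumerate}
\item The vector field $f$ is $C^2$, the functions $f,f',f''$ grow at most polynomially, and there is a $c>0$ with $\langle f(x),x\rangle\le c-|x|^2/c$ for all $x$.
\item There is at least one wave, and $\ker DF(z)=\R f(z)$ for every $z\in Z_f$.
\end{enumerate}
\end{hyp}

The condition on the kernel holds if the equilibria and periodic orbits in $Z_f$ are hyperbolic and $h$ has finite order. It also allows a Jordan block at the trivial eigenvalue. We call $f$ \textbf{superlinearly damped} if there is a $\gamma>2$ such that $\langle f(x),x\rangle\le-|x|^\gamma$ for all large $|x|$. The Lorenz equations satisfy the first part of Hypothesis \ref{hyp:global} after the usual shift of the origin along the symmetry axis. Linearly coupled supercritical Stuart--Landau oscillators satisfy it as well, and they are superlinearly damped.

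We measure the constants in Hypothesis \ref{hyp:global} by a single integer. Let $\cC_n$ be the set of all $C^1$ vector fields $f$ such that
\begin{enumerate}
\item[(C1)] $\langle f(x),x\rangle\le n$ for all $x$, and on each ball $\BB_r$ the quantities $|f|$, $\|f'\|$ and the Lipschitz constant of $f'$ are at most $n(1+r)^n$;
\item[(C2)] $Z_f\subseteq\BB_n$, $\ \diam Z_f\ge 1/n$, and $\dist(x,Z_f)\le n|F(x)|$ for all $x$;
\item[(C3)] at each $z\in Z_f$ either $\det DF(z)=0$ or $|\det DF(z)|\ge1/n$, and the first case occurs.
\end{enumerate}
Every $f$ that satisfies Hypothesis \ref{hyp:global} lies in $\cC_n$ for all large $n$ (Lemma \ref{lem:classes}).

A \textbf{random gain} is a random smooth function $B:[0,\infty)\to\R^{N\times N}$. It is drawn before the control starts and does not react to the solution.

\begin{theorem}\label{thm:global}
Fix $N$ and $h\in O(N)$.
\begin{enumerate}
\item For all $n\in\mathbb N$ and $R>0$ there is a uniformly bounded random gain with the following properties for every $f\in\cC_n$ that satisfies Hypothesis \ref{hyp:global}. Every realization stabilizes every wave of $f$. For every initial history with $|x(0)|\le R$ and $f(x(0))\ne0$, the solution of \eqref{eq:control} almost surely converges exponentially to a wave.
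\item There is one random gain with the following properties for every superlinearly damped $f$ that satisfies Hypothesis \ref{hyp:global}. Every realization stabilizes every wave of $f$. For every initial history with $f(x(0))\ne0$, the solution of \eqref{eq:control} almost surely converges to a wave.
\end{enumerate}
\end{theorem}

The feedback also vanishes on all equilibria fixed by $h$. It is part of the statement that these almost surely do not capture the solution. If we give up a small set of initial states, then no randomness is needed.

\begin{cor}\label{cor:basin}
Let $h$ have finite order, let $f$ satisfy Hypothesis \ref{hyp:global}, and let $R,\varepsilon>0$. Then there is a smooth periodic gain that stabilizes every wave of $f$, and for which the solution converges exponentially to a wave for all $x(0)\in\BB_R$ outside a set of Lebesgue measure less than $\varepsilon$.
\end{cor}

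\section{Blocks and their concatenation}\label{sec:blocks}

A \textbf{block} of length $\ell\in\mathbb N$ is a smooth function $\beta:[0,\ell]\to\R^{N\times N}$ that is zero on $[0,1]$ and vanishes to infinite order at all integers. Placing blocks one after another gives a smooth function $\beta$ on $[0,\infty)$. The gain built from these blocks is
\[
B(t)=h^k\beta(t)h^{-k} \qquad \text{for } k\le t\le k+1, \quad k=0,1,2,\dots
\]
For scalar blocks, $B=\beta$. In the variables $x_k(s)=h^{-k}x(k+s)$, $0\le s\le1$, system \eqref{eq:control} becomes
\begin{equation}\label{eq:steps}
\dot x_k=f(x_k)+\beta(k+s)\left[x_k-x_{k-1}\right], \qquad x_{k+1}(0)=h^{-1}x_k(1).
\end{equation}
The feedback is off during the first time unit of a block. So if a block of length $\ell$ starts at time $k$, the solution of \eqref{eq:steps} during this block depends only on the block and on its \textbf{initial state} $\xi=x_k(0)$. We define the \textbf{block map} by $T(\xi)=x_{k+\ell}(0)$. This is the initial state of the next block. Every block map fixes $Z_f$ pointwise.

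Let $W$ be a finite union of orbits of waves, and let $\cW(r)$, $r>0$, be neighbourhoods of $W$ that increase with $r$. We call a block \textbf{$(\rho,\Lambda)$-attracting} if the following holds for all $0<r\le\rho$ and all initial states $\xi\in\cW(r)$: the solution exists throughout the block, $T(\xi)\in\cW(r/2)$, and there is a $z\in W$ with
\[
|x(t)-\phi_t(z)|+|u(t)|\le\Lambda r \qquad \text{throughout the block}.
\]
This does not depend on the starting time $k$, because $\phi_{k+t}(z)=h^k\phi_t(z)$ for $z\in W$.

Given sequences of positive numbers $\rho_n$ and $\Lambda_n$, we define $\delta_n$ and choose integers $k_n\ge1$ by
\begin{equation}\label{eq:schedule}
\delta_n=\min\{\rho_n,\,2^{-n}/\Lambda_n\}, \qquad 2^{1-k_n}\rho_n\le\delta_{n+1}.
\end{equation}
A \textbf{scheduled} gain consists of $k_1$ blocks of \textbf{level} $1$, followed by $k_2$ blocks of level $2$, and so on.

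\begin{lemma}\label{lem:concat}
In each of the following two cases the gain stabilizes every wave in $W$.
\begin{enumerate}
\item All blocks are $(\rho,\Lambda)$-attracting and their lengths are bounded. In this case a solution converges exponentially to a wave in $W$ if the initial state of some block lies in $\cW(\rho)$.
\item The gain is scheduled, and for all $n\ge n_0$ the blocks of level $n$ are $(\rho_n,\Lambda_n)$-attracting. In this case a solution converges to a wave in $W$ if, for some $n\ge n_0$, the initial state of level $n$ lies in $\cW(\delta_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $W$ consists of finitely many embedded circles, on which the flow shifts the phase. So there is a $c\ge1$ with $|\phi_t(z)-\phi_t(z')|\le c|z-z'|$ for all $z,z'\in W$ and all $t$.

Number the blocks from some block onwards by $i=0,1,\dots$ Suppose that
\[
|x(t)-\phi_t(z_i)|+|u(t)|\le\varepsilon_i
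\]
during block $i$, where $z_i\in W$ and $s_i=\sum_{j\ge i}\varepsilon_j<\infty$. At integer times the flow acts isometrically on $W$. Comparing at the end of block $i$ therefore gives $|z_{i+1}-z_i|\le\varepsilon_i+\varepsilon_{i+1}$. Hence $z_i$ converges to some $z_\infty\in W$, and
\begin{equation}\label{eq:tail}
|x(t)-\phi_t(z_\infty)|+|u(t)|\le(1+2c)s_i \qquad \text{from block $i$ onwards}.
\end{equation}
In the first case, an initial state in $\cW(r)$ with $r\le\rho$ gives $\varepsilon_i=2^{-i}\Lambda r$. In the second case, suppose that level $n\ge n_0$ starts in $\cW(\delta_n)$. By \eqref{eq:schedule}, every level $m\ge n$ then starts in $\cW(\delta_m)$. Its blocks contribute at most $2\Lambda_m\delta_m\le2^{1-m}$ to $s_0$, so $s_0\le2^{2-n}$. In both cases \eqref{eq:tail} proves the statement on convergence.

To prove stability, fix $t_0\ge0$ and $\eta>0$. By taking $r$ small or $n$ large, we find a block starting at a time $t_1\ge t_0$, and a neighbourhood of $W$, such that $s_0\le\eta$ for all initial states of this block in that neighbourhood. By continuous dependence there is a $\delta>0$ such that, for every $z\in W$, a solution that is $\delta$-close to $\phi_t(z)$ on $[t_0-1,t_0]$ stays $\eta$-close up to time $t_1$ and has such an initial state. Comparing with \eqref{eq:tail} at time $t_1$ gives $|z-z_\infty|\le(2+2c)\eta$. Thus $|x(t)-\phi_t(z)|\le(1+4c+2c^2)\eta$ for all $t\ge t_0$. For small $\eta$, the points $z$ and $z_\infty$ lie on the same orbit.
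\end{proof}

\section{Runge--Kutta schemes in the delay line}\label{sec:rk}

In this section $\MM$ denotes either $\R$ or $\R^{N\times N}$, and $\MM^+$ is the connected group of positive numbers or of matrices with positive determinant, respectively. Let $B_1,\dots,B_m:[0,1]\to\MM$ be smooth, with compact support in $(0,1)$. For an arbitrary map $P:\R^N\to\R^N$ and a point $x$, consider the recursion
\begin{equation}\label{eq:model}
w_0(s)\equiv x, \qquad \dot w_k=B_k(s)\left[w_k-w_{k-1}\right], \qquad w_k(0)=P(w_{k-1}(1)), \qquad 1\le k\le m.
\end{equation}
It will arise from \eqref{eq:steps} in two ways: exactly, when we linearize with a scalar gain, and in the limit of short pulses for the nonlinear system.

\begin{lemma}\label{lem:program}
Let $A_{kj}\in\MM$ for $0\le j<k\le m$, with $A_{k,k-1}\in\MM^+$. Then we can choose $B_1,\dots,B_m$, depending only on these coefficients, such that for every $P$ and every $x$ the points $X_k=w_k(1)$ satisfy
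\begin{equation}\label{eq:rk}
X_0=x, \qquad X_k=x+\sum_{j<k}A_{kj}F(X_j), \qquad \text{where } F=P-\mathrm{id}.
\end{equation}
\end{lemma}

\begin{proof}
We treat $x,F_0,F_1,\dots$ as formal symbols. Let $\cL_k$ be the left $\MM$-module of expressions $\sum_{j<k}C_jF_j$ with $C_j\in\MM$, so that $\cL_0=0$. We replace the initial condition in \eqref{eq:model} by $w_k(0)=w_{k-1}(1)+F_{k-1}$. The recursion is then linear and has a solution with $w_k(s)\in x+\cL_k$. Substituting successively $F_j=F(w_j(1))$ gives the solution of \eqref{eq:model}. So it suffices to achieve $w_k(1)=x+\sum_{j<k}A_{kj}F_j$.

We do this by induction on $k$, and at the same time we maintain the following property.
\begin{itemize}
\item[$(\ast_k)$] There are disjoint open intervals $J_1,\dots,J_p\subseteq(0,1)$, in increasing order, on which $w_k$ takes constant values $r_1,\dots,r_p$. The list of differences $r_i-r_{i+1}$, $1\le i<p$, contains disjoint pairs of the form $d,-d$, and the elements $d$ of these pairs generate $\cL_k$.
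\end{itemize}
Property $(\ast_0)$ holds with $p=1$. Assume $(\ast_{k-1})$, with intervals $J_i$ and values $r_i$, and put $r_0=w_k(0)$. Then $r_0-r_1\in F_{k-1}+\cL_{k-1}$.

\medskip
\noindent\textbf{\textsc{Step 1:}} We define $B_k$. On $J_i$ the difference $w_k-r_i$ solves $\dot y=B_ky$. Given $G\in\MM^+$ and a subinterval of $J_i$, take a smooth path $\Gamma$ in $\MM^+$ from $I$ to $G$ that is constant near the endpoints of the subinterval. The pulse $B_k=\dot\Gamma\Gamma^{-1}$ then multiplies $w_k-r_i$ by $G$. On each $J_i$ we use three such pulses, with the factors $2I$, $\frac12I$ and $G_i$, and with a pause before each of them. Elsewhere we put $B_k=0$. The factors $G_i\in\MM^+$ are chosen in Step 3.

Let $e_i$ be the value of $w_k-r_i$ at the beginning of $J_i$. Then
\begin{equation}\label{eq:signal}
e_1=r_0-r_1, \qquad e_{i+1}=G_ie_i+(r_i-r_{i+1}), \qquad w_k(1)=r_p+G_pe_p.
\end{equation}

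\medskip
\noindent\textbf{\textsc{Step 2:}} We verify $(\ast_k)$ for any choice of the $G_i$. During the three pauses in $J_i$, the function $w_k$ takes the values $r_i+e_i$, $r_i+2e_i$ and $r_i+e_i$. This gives the pair of differences $-e_i,e_i$. By \eqref{eq:signal}, the module generated by $e_1,\dots,e_p$ contains $r_i-r_{i+1}$ for $0\le i<p$. So it contains $\cL_{k-1}$ and $F_{k-1}$, and hence it equals $\cL_k$.

\medskip
\noindent\textbf{\textsc{Step 3:}} We prescribe the final value. Solving \eqref{eq:signal} gives
\[
w_k(1)=r_p+\sum_{i=0}^{p-1}S_i(r_i-r_{i+1}), \qquad S_i=G_pG_{p-1}\cdots G_{i+1}.
\]
Here $S_0,\dots,S_{p-1}\in\MM^+$ can be chosen freely. With $S_0=A_{k,k-1}$ we have $w_k(1)\in x+A_{k,k-1}F_{k-1}+\cL_{k-1}$. We put $S_i=I$ for all $i\ge1$ that do not belong to one of the pairs in $(\ast_{k-1})$. A pair $d,-d$ contributes $(S-S')d$ with arbitrary $S,S'\in\MM^+$. Every $C\in\MM$ is such a difference, since $C=(C+cI)-cI$ with $c$ large. The elements $d$ generate $\cL_{k-1}$, so the pairs together can contribute any element of $\cL_{k-1}$. This gives the required value of $w_k(1)$.
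\end{proof}

\section{Scalar gains and proofs of Theorems \ref{thm:universal} and \ref{thm:periodic}}\label{sec:scalar}

We call a real polynomial $Q$ \textbf{admissible} if it has degree at least two and a positive leading coefficient, and if $Q(0)=0$ and $Q(1)=1$.

\begin{prop}\label{prop:polynomial}
For every admissible polynomial $Q$ there is a scalar block, depending only on $Q$, whose block map satisfies
\[
DT(z)=Q(DP(z))
\]
for all $N$, $h$ and $f$, and all $z\in Z_f$.
\end{prop}

\begin{proof}
Write $Q(\mu)=\mu\, q(\mu)$ with $q(\mu)=1+(\mu-1)\sum_{j<m}a_j\mu^j$ and $a_{m-1}>0$. We apply Lemma \ref{lem:program} with $\MM=\R$, with $A_{kj}=1$ for $k<m$, and with $A_{mj}=a_j$. If the map in \eqref{eq:model} is a matrix $M$, then \eqref{eq:rk} gives $X_k=M^kx$ for $k<m$, and $X_m=q(M)x$.

Define a block of length $m+1$ by $\beta(k+s)=B_k(s)$, where $B_0=0$. For the initial state $z\in Z_f$, the solution of \eqref{eq:steps} is $x_k(s)=\phi_s(z)$ for all $k$. The linearization around it is
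\[
\dot y_k=f'(\phi_s(z))y_k+B_k(s)\left[y_k-y_{k-1}\right], \qquad y_{k+1}(0)=h^{-1}y_k(1).
\]
Since $B_k$ is scalar, the substitution $y_k(s)=D\phi_s(z)w_k(s)$ turns this into \eqref{eq:model} for the matrix $M=DP(z)$. Hence $y_{m+1}(0)=Mw_m(1)=Mq(M)y_0(0)$.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $K\subset\CC$ be nonempty, compact and invariant under conjugation, and let $1$ lie in the unbounded component of $\CC\setminus K$. Then there is a sequence of admissible polynomials that tends to zero uniformly on $K$, and so does the sequence of derivatives of any fixed order.
\end{lemma}

\begin{proof}
By Runge's theorem \cite[Chapter 13]{Rud87}, the function $1/(1-\mu)$ is a uniform limit of polynomials on $K$. So there is a polynomial $s$ such that $p(\mu)=1-(1-\mu)s(\mu)$ satisfies $|p|<1/2$ on $K$, and hence on a symmetric neighbourhood of $K$. Since $p(1)=1$, the polynomial $p$ is not constant. The polynomials $\mu\,\big(p(\mu)\overline{p(\bar\mu)}\big)^j$ are admissible and tend to zero uniformly on this neighbourhood as $j\to\infty$. Cauchy's estimates give the statement on the derivatives.
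\end{proof}

We next pass from the linearization to the nonlinear system. Let $x_\ast$ be a simple wave with orbit $\cO$. Since $P$ commutes with the flow, we have
\begin{equation}\label{eq:conjugate}
DP(x_\ast(\alpha))=D\phi_\alpha(x_\ast(0))\,Y_h\,D\phi_\alpha(x_\ast(0))^{-1}.
\end{equation}
For $z\in\cO$, let $\Pi_z$ be the spectral projection of $DP(z)$ for the eigenvalue $1$. Its range is the tangent line $\R f(z)$. Comparing $z+sf(z)$ with $\phi_s(z)$, we obtain a constant $c_\ast$ such that
\begin{equation}\label{eq:curvature}
\dist(z+\Pi_zv,\cO)\le c_\ast|v|^2 \qquad \text{for all } z\in\cO,\ v\in\R^N.
\end{equation}
In this section we take $W=\cO$ and $\cW(r)=\{\xi \mid \dist(\xi,\cO)\le r\}$.

\begin{lemma}\label{lem:local}
For every scalar block and every $n\in\mathbb N$ there is a $\Lambda\ge n$, independent of $N$, $h$, $f$ and $x_\ast$, with the following property. Assume that $c_\ast\le n$, that $\|f'\|,\|f''\|\le n$ on $\cW(1)$, and that $\|DT(z)-\Pi_z\|\le1/4$ for all $z\in\cO$. Then the block is $(1/(8\Lambda),\Lambda)$-attracting.
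\end{lemma}

\begin{proof}
Let $z\in\cO$. We apply Gronwall's inequality first to $x(t)-\phi_t(z)$, and then to the difference between this function and the solution of the linearized equation. This gives a $\Lambda\ge n$ such that for $|\xi-z|\le1/\Lambda$ the solution stays in $\cW(1)$ throughout the block, and
\[
|x(t)-\phi_t(z)|+|u(t)|\le\Lambda|\xi-z|, \qquad |T(\xi)-z-DT(z)(\xi-z)|\le\Lambda|\xi-z|^2.
\]
Since $\|h\|=1$, the constant depends only on $n$ and on the length and the supremum norm of the block. Now let $z$ be a point of $\cO$ nearest to $\xi$, and let $d=|\xi-z|\le1/(8\Lambda)$. By \eqref{eq:curvature},
\[
\dist(T(\xi),\cO)\le d/4+(\Lambda+c_\ast)d^2\le d/2. \qedhere
\]
\end{proof}

By the maximum principle, an admissible polynomial cannot be small on a whole circle around $1$. We therefore leave a thin channel from $1$ to $\infty$, and we move it at every level. This is the classical way to construct polynomials that converge pointwise to a discontinuous function; see the exercises in \cite[Chapter 13]{Rud87}.

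\begin{proof}[Proof of Theorem \ref{thm:universal}]
With arguments in $(-\pi,\pi]$, let
\[
K_n=\left\{\mu\in\CC \ \middle|\ \tfrac1n\le|\mu-1|\le n, \quad |\arg(\mu-1)|\notin\left(\tfrac1{n+1},\tfrac1n\right)\right\}.
\]
Lemma \ref{lem:runge} gives admissible polynomials $Q_n$ with $|Q_n^{(i)}|\le1/n$ on $K_n$ for $0\le i\le n$. The excluded intervals of angles are pairwise disjoint, so every $\mu\ne1$ lies in $K_n$ for all large $n$. Hence
\begin{equation}\label{eq:pointwise}
Q_n(1)=1, \qquad \lim_{n\to\infty}Q_n^{(i)}(\mu)=0 \quad \text{for all } \mu\ne1 \text{ and } i\ge0.
\end{equation}
Let $\beta_n$ be the block that Proposition \ref{prop:polynomial} associates to $Q_n$. Let $\Lambda_n$ be the constant of Lemma \ref{lem:local} for $\beta_n$ and $n$, and put $\rho_n=1/(8\Lambda_n)$. We define $b$ as the scheduled gain in which all blocks of level $n$ equal $\beta_n$. No system has entered this construction.

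Now take any simple wave of any system. By \eqref{eq:pointwise} and the Jordan normal form, $Q_n(Y_h)\to\Pi_{x_\ast(0)}$. By \eqref{eq:conjugate}, it follows that $Q_n(DP(z))\to\Pi_z$ uniformly in $z\in\cO$. So for all large $n$ the assumptions of Lemma \ref{lem:local} hold, and $\beta_n$ is $(\rho_n,\Lambda_n)$-attracting. The second case of Lemma \ref{lem:concat} shows that $b$ stabilizes the wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Assume the first statement. Choose an admissible $Q$ with $|Q|<1$ on $K$, and repeat its block periodically. For a simple wave with nontrivial eigenvalues in $K$, we have $Q(DP(z))^j\to\Pi_z$ uniformly on $\cO$. For large $j$, Lemma \ref{lem:local} therefore applies to the block formed by $j$ consecutive copies. The first case of Lemma \ref{lem:concat} gives the second statement, with exponential convergence.

Conversely, suppose that a gain $b$ of period $\ell\in\mathbb N$ satisfies the second statement, and that $1$ lies in a bounded component $\Omega$ of $\CC\setminus K$. Then $K$ contains a real number $\mu_0>1$. Take $h=I$ and a planar system with a periodic orbit of period $1$ and multipliers $1$ and $\mu_0$. Form its product with $\dot\zeta=\lambda\zeta$, where $\zeta,\lambda\in\CC$. The resulting wave has the nontrivial eigenvalues $\mu_0,e^\lambda,e^{\bar\lambda}$, and the controlled system contains the decoupled equation
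\begin{equation}\label{eq:test}
\dot\zeta(t)=\lambda\zeta(t)+b(t)\left[\zeta(t)-\zeta(t-1)\right].
\end{equation}
The time-$\ell$ solution operator of \eqref{eq:test} on $C([-1,0],\CC)$ is compact and depends holomorphically on $\lambda$. By Vesentini's theorem, the spectral radius of a holomorphic family of bounded operators is subharmonic \cite[Section 6.4]{Ran95}. The substitution $\zeta\mapsto e^{2\pi it}\zeta$ shows that here it only depends on $\mu=e^\lambda$. We obtain a subharmonic function $r(\mu)$ on $\CC\setminus\{0\}$, which is bounded for $|\mu|\le1$ by Gronwall's inequality.

For $\mu\in K\setminus\{0\}$ all solutions of \eqref{eq:test} tend to zero, so $r(\mu)<1$ by compactness. For $\lambda=0$ the constants are solutions, so $r(1)\ge1$. The maximum principle for subharmonic functions that are bounded above allows one exceptional boundary point \cite[Section 3.6]{Ran95}. It gives $r\le1$ on $\Omega\setminus\{0\}$, and then $r\equiv1$ there. Upper semicontinuity now implies $r\ge1$ on $\partial\Omega\setminus\{0\}\subseteq K$, which is a contradiction.
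\end{proof}

Equation \eqref{eq:test} also shows that the gain in Theorem \ref{thm:universal} cannot be bounded. If $\lambda>\sup|b|$, the solution with a constant positive history is increasing and satisfies $\dot\zeta\ge(\lambda-\sup|b|)\zeta$.

\section{An approximation theorem for matrix gains}\label{sec:approx}

From now on $N$ and $h$ are fixed. We show that block maps approximate a large family of maps that depend on the vector field, although the block itself does not. We split $Z_f$ into
\[
W_f=\{z\in Z_f \mid \det DF(z)=0\}, \qquad E_f=Z_f\setminus W_f.
\]
If $\langle f(x),x\rangle$ is bounded above, then an estimate of $\frac{d}{dt}|x|^2$ shows that solutions of \eqref{eq:ode} and \eqref{eq:control} exist for all positive times. In particular, (C1) implies that $F$ and $DF$ are bounded and Lipschitz on bounded sets, uniformly in $f\in\cC_n$.

\begin{lemma}\label{lem:classes}\hfill
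\begin{enumerate}
\item The set $\cC_n$ is compact for $C^1$ convergence on bounded sets, and $Z_f$ depends continuously on $f\in\cC_n$ in the Hausdorff metric.
\item If $f$ satisfies Hypothesis \ref{hyp:global}, then $f\in\cC_n$ for all large $n$. Moreover, $E_f$ is a finite set of equilibria, there are finitely many orbits of waves, and $W_f$ is their union.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a sequence in $\cC_n$ has a subsequence $f_i$ that converges to some $f$ satisfying (C1). The displacements $F_i$ converge to $F$ in $C^1$ on bounded sets. Limits of zeros of $F_i$ are zeros of $F$. Conversely, $\dist(z,Z_{f_i})\le n|F_i(z)|\to0$ for $z\in Z_f$. Hence $Z_f\subseteq\BB_n$ and $Z_{f_i}\to Z_f$ in the Hausdorff metric. Conditions (C2) and (C3) now pass to the limit, which proves the first statement.

Let $f$ satisfy Hypothesis \ref{hyp:global}. Then $|P(x)|^2\le e^{-2/c}|x|^2+c^2$. So $|F(x)|\ge c'|x|$ for large $|x|$, with some $c'>0$, and $Z_f$ is compact. The solution through a point $z\in Z_f$ extends to all times by $\phi_{t+1}(z)=h\phi_t(z)$, and it stays in $Z_f$. Every $x$ near $z$ has the form $x=\phi_t(z)+v$ with $v\perp f(z)$ and with $t$ and $v$ small. Then $F(x)=DF(z)v+o(|v|)$ as $x\to z$. Since $DF(z)$ is injective on $f(z)^\perp$, there is a $c_z>0$ with
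\[
|F(x)|\ge c_z|v|\ge c_z\dist(x,Z_f) \qquad \text{for } x \text{ near } z.
\]
Together with compactness and the estimate at infinity, this gives the last inequality in (C2) for large $n$. It also shows that every orbit in $Z_f$ is relatively open. So $Z_f$ consists of finitely many orbits, each of which is compact and therefore an equilibrium or a wave. By the condition on the kernel, $DF$ is singular exactly on the waves. The remaining parts of (C1)--(C3) now hold for large $n$.
\end{proof}

Fix $n$ and $R\ge n$, and consider the compact space $\cK=\cC_n\times\BB_R$. For $C\in\R^{N\times N}$ we define a continuous function on $\cK$ by
\[
J_C(f,x)=DF\big(x+CF(x)\big).
\]
Two points of $\cK$ are \textbf{equivalent} if all functions $J_C$ agree on them. We call a function \textbf{intrinsic} if it is constant on equivalence classes, and we call a set intrinsic if it is a union of such classes. The quotient of $\cK$ is a compact Hausdorff space, because it is homeomorphic to the image of $\cK$ under the map $(J_C)_C$.

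Away from the zeros of $F$, the functions $J_C$ determine the displacement up to translation and scaling.

\begin{lemma}\label{lem:equivalent}
Let $(f,x)$ and $(g,y)$ be equivalent, with displacements $F$ and $G$. Then either $F(x)=G(y)=0$, or there is a real number $c\ne0$ such that
\begin{equation}\label{eq:homothety}
G(y+cv)=cF(x+v) \qquad \text{for all } v\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may assume that $F(x)\ne0$. Suppose that $F(x)\notin\R G(y)$. For every $v$ there is then a matrix $C$ with $CF(x)=v$ and $CG(y)=0$, so that $DF(x+v)=DG(y)$. Thus $F$ is affine. This is impossible, because its zero set is bounded and contains more than one point. Hence $G(y)=cF(x)$ with $c\ne0$. Equivalence now gives $DG(y+cv)=DF(x+v)$ for all $v$, and integration yields \eqref{eq:homothety}.
\end{proof}

\begin{prop}\label{prop:approx}
Let $\Phi:\cK\to\R^{N\times N}$ be continuous and intrinsic, and let $\varepsilon>0$. Then there is a block of length at least two whose block map satisfies
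\begin{equation}\label{eq:approx}
\big|T(x)-P\big(x+\Phi(f,x)F(x)\big)\big|\le\varepsilon|F(x)| \qquad \text{for all } (f,x)\in\cK.
\end{equation}
The same holds for all blocks of the same length that are sufficiently close to it in the supremum norm.
\end{prop}

\begin{proof}
For a map $v:\cK\to\R^N$, let $\|v\|_\ast\in[0,\infty]$ be the infimum of all constants $c$ such that $|v(f,x)|\le c|F(x)|$ on $\cK$. We work in the normed space of maps for which this is finite.

\medskip
\noindent\textbf{\textsc{Step 1:}} We approximate $\Phi F$ by Runge--Kutta schemes. Let $V$ be the set of all maps $v(f,x)=X_m-x$ that arise from \eqref{eq:rk}, with any $m$ and \emph{arbitrary} matrices $A_{kj}$. The uniform Lipschitz bounds on $F$ show that these maps have finite norm. We can write two schemes one after the other and append a further stage. Therefore $V$ is a vector space, it is invariant under multiplication by constant matrices, and together with $v$ it contains $F(x+v)$. In particular, it contains $F(x)$.

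For $v\in V$, a matrix $C$ and $0<\tau\le1$, the difference quotient
\[
\tau^{-1}\big[F(x+CF(x)+\tau v)-F(x+CF(x))\big]
\]
lies in $V$. It differs from $J_Cv$ by $O(\tau|v|^2)=O(\tau|F(x)|)$, uniformly on $\cK$. So the closure $\overline V$ is invariant under multiplication by the bounded function $J_C$.

The continuous functions $a:\cK\to\R$ with $a\overline V\subseteq\overline V$ form a uniformly closed algebra that contains the constants. If $I_{ij}$ denote the matrix units, then $(J_C)_{ij}\,v=\sum_kI_{ki}J_CI_{jk}\,v$. So this algebra contains all entries of all $J_C$. By the Stone--Weierstrass theorem on the quotient of $\cK$, it contains every continuous intrinsic function. Hence
\[
\Phi F=\sum_{i,j}\Phi_{ij}I_{ij}F\in\overline V.
\]
Since $P$ is uniformly Lipschitz on bounded sets, there is a scheme with $m\ge1$ and $\|P(X_m)-P(x+\Phi F)\|_\ast\le\varepsilon/4$.

\medskip
\noindent\textbf{\textsc{Step 2:}} We record a perturbation principle. Let $S_\sigma(f,x)$ be maps that depend on a parameter $\sigma$ in a metric space. Assume that $S_\sigma(f,z)=z$ for $z\in Z_f$, and that $D_xS_\sigma(f,x)$ is jointly continuous in $(\sigma,f,x)$. We apply the mean value theorem between $x$ and a nearest point of $Z_f$. By (C2) and the compactness of $\cK$, we obtain
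\[
\|S_\sigma-S_{\sigma_0}\|_\ast\le n\max_{\cK}\|D_xS_\sigma-D_xS_{\sigma_0}\|\to0 \qquad \text{as } \sigma\to\sigma_0.
\]

\medskip
\noindent\textbf{\textsc{Step 3:}} We realize the scheme by a block. Before each stage $k\ge1$ we insert an additional stage that equals $x$ and is never used. This does not change the result, and afterwards $A_{k,k-1}=0$ for all $k$. We replace these zero coefficients by $\eta I$. For small $\eta>0$, Step 2 shows that this changes $P(X_m)$ by at most $\varepsilon/4$ in norm. Lemma \ref{lem:program} now provides functions $B_1,\dots,B_m$ for the new scheme.

Put $B_0=0$. For $0<\delta\le1$ we define a block of length $m+1$ by
\[
\beta(k+s)=\delta^{-1}B_k(s/\delta) \quad \text{for } 0\le s\le\delta, \qquad \beta(k+s)=0 \quad \text{for } \delta\le s\le1.
\]
In the variables $w_k(s)=x_k(\delta s)$, equation \eqref{eq:steps} reads
\[
\dot w_k=\delta f(w_k)+B_k(s)\left[w_k-w_{k-1}\right], \qquad w_{k+1}(0)=h^{-1}\phi_{1-\delta}(w_k(1)),
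\]
with $w_0(0)=x$ and $T(x)=w_{m+1}(0)$. This finite system of ODE is also defined for $\delta=0$. There it reduces to \eqref{eq:model}, and $T(x)=P(X_m)$. By continuous dependence for ODE and their variational equations, Step 2 applies with the parameter $\delta$. So $\|T-P(X_m)\|_\ast\le\varepsilon/4$ for some $\delta>0$. Finally we apply Step 2 with the block itself as the parameter. This shows that a small perturbation of the block changes $T$ by at most $\varepsilon/4$.
\end{proof}

\section{Random blocks and proof of Theorem \ref{thm:global}}\label{sec:random}

We would like to choose $\Phi$ so that $x+\Phi F(x)$ always lies on a wave. In general this cannot be done continuously. We therefore use finitely many continuous functions $\Phi$, at least half of which behave well at any given point, and we select one of them at random.

Define the normalized residual $\omega_f(x)=|F(x)|/\diam Z_f$ and the sets
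\begin{align*}
\cW_f(r)&=\{x \mid \omega_f(x)\le r,\ \dist(x,W_f)<\dist(x,E_f)\},\\
\cE_f(r)&=\{x \mid \omega_f(x)\le r,\ \dist(x,W_f)\ge\dist(x,E_f)\},
\end{align*}
where the distance to the empty set is infinite. The sets $\cW_f(r)$ and $\cE_f(r')$ are disjoint for all $r$ and $r'$. In this section, the word `attracting' refers to $W=W_f$ and $\cW(r)=\cW_f(r)$.

\begin{prop}\label{prop:random}
Let $n\in\mathbb N$ and $R\ge n+3$. For every sufficiently small $\rho>0$ there are a constant $\Lambda$ and a random block, of bounded length and bounded supremum norm, such that the following holds for every $f$ that satisfies Hypothesis \ref{hyp:global}.
\begin{enumerate}
\item If $f\in\cC_n$, then every realization is $(\rho,\Lambda)$-attracting, maps $\BB_R$ into itself, and satisfies $\omega_f(T(x))\ge2\omega_f(x)$ for $x\in\cE_f(\rho)$.
\item If $f\in\cC_n$ and $x\in\BB_R$, then
\[
\PP\big(T(x)\notin\cE_f(2\rho)\big)\ge\tfrac12 \ \text{ if } x\notin\cE_f(\rho), \qquad
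\PP\big(T(x)\in\cW_f(\rho)\big)\ge\tfrac12 \ \text{ if } x\notin\cE_f(2\rho).
\]
\item Whether or not $f\in\cC_n$, we have $\PP(T(x)\in E_f)=0$ for all $x\in\R^N\setminus E_f$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\cC_n$ is empty, we only need Step 4 below, applied to the zero block of length two. So assume that $\cK=\cC_n\times\BB_R$ is nonempty. All constants in Steps 1--3 are uniform on $\cK$.

By Lemmas \ref{lem:classes} and \ref{lem:equivalent}, the function $\omega$ is continuous and intrinsic. By (C2) we have $\dist(x,Z_f)\le2n^2\omega_f(x)$. Since $DF$ is uniformly Lipschitz, (C3) implies that the distance between $W_f$ and $E_f$ has a positive lower bound. It also implies that, for small $\rho$,
\begin{equation}\label{eq:types}
|\det DF|\le\tfrac1{3n} \ \text{ on } \cW_f(2\rho), \qquad |\det DF|\ge\tfrac2{3n} \ \text{ on } \cE_f(2\rho).
\end{equation}
For small $\rho$, both sets lie in $\BB_{n+1}$.

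\medskip
\noindent\textbf{\textsc{Step 1:}} We choose a matrix $C_0$ on the open intrinsic set $U_0=\{(f,x)\in\cK \mid \omega_f(x)<2\rho\}$. Let $L\ge1$ bound $\|DP(x)\|$ and $\|DP(x)^{-1}\|$ on $\cK$, and put $\kappa=1/(2nL)$. With $J=DF(x)$, define
\[
C_0(f,x)=\begin{cases}
-J^\top(JJ^\top+\kappa^2I)^{-1} & \text{if } x\in\cW_f(2\rho),\\
(4L-1)J^{-1} & \text{if } x\in\cE_f(2\rho).
\end{cases}
\]
The first line is a Levenberg--Marquardt step \cite{Mar63}. By \eqref{eq:types}, the function $C_0$ is continuous and intrinsic on $U_0$, and it is bounded independently of $\rho$. For small $\rho$ we therefore have $x+C_0F(x)\in\BB_{n+1}$.

Let $y=P(x+C_0F(x))+e$, where $|e|\le\varepsilon|F(x)|$ and $\varepsilon\le1/(8L+8)$. Since $DP(x)=I+J$, Taylor expansion gives $y-x=F(x)+(I+J)C_0F(x)+e+O(|F(x)|^2)$, and hence
\begin{equation}\label{eq:taylor}
F(y)=DP(x)(I+JC_0)F(x)+Je+O(|F(x)|^2), \qquad |Je|\le|F(x)|/8.
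\end{equation}
On $\cE_f(2\rho)$ the first term has norm at least $4|F(x)|$. On $\cW_f(2\rho)$ we have $I+JC_0=\kappa^2(JJ^\top+\kappa^2I)^{-1}$, and the singular value decomposition gives $\|(I+JC_0)J\|\le\kappa/2$. If $z$ is a nearest zero of $F$, then $|x-z|\le n|F(x)|$ and $F(x)=J(x-z)+O(|F(x)|^2)$. So in this case the first term in \eqref{eq:taylor} has norm at most $|F(x)|/4+O(|F(x)|^2)$. Moreover $|y-x|=O(\rho)$, so $y$ is still closer to $W_f$ than to $E_f$. We now fix $\rho$ so small that on $U_0$
\begin{equation}\label{eq:local rule}
\begin{aligned}
x\in\cW_f(r),\ r\le2\rho \quad&\Longrightarrow\quad y\in\cW_f(r/2),\\
x\in\cE_f(2\rho) \quad&\Longrightarrow\quad \omega_f(y)\ge2\omega_f(x).
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{\textsc{Step 2:}} We cover the rest of $\cK$. For a constant matrix $C$, let $U(C)$ be the set of all $(f,x)\in\cK$ such that $\omega_f(x)>\rho$ and such that both points $x+CF(x)$ and $P(x+CF(x))$ satisfy
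\[
\omega_f<\rho/2, \qquad |\det DF|<1/(2n).
\]
By \eqref{eq:types}, these two points lie in $\cW_f(\rho/2)$. The set $U(C)$ is open. It is also intrinsic. Indeed, in the situation of \eqref{eq:homothety}, the map $x+v\mapsto y+cv$ sends $x+CF(x)$ to $y+CG(y)$, conjugates the two maps $P$, and preserves $\omega$ and the derivative of the displacement.

If $(f,x)\notin U_0$, then $F(x)\ne0$. So there is a $C$ with $x+CF(x)\in W_f$, and then $(f,x)\in U(C)$. By compactness, $\cK$ is covered by $U_0$ and finitely many sets $U_j=U(C_j)$, $1\le j\le p$, with $p\ge1$. Working on the quotient of $\cK$, we find a continuous intrinsic partition of unity $\psi_0,\dots,\psi_p$ with the support of $\psi_j$ contained in $U_j$.

\medskip
\noindent\textbf{\textsc{Step 3:}} We prove the first two statements. At each point of $\cK$, divide $[0,1]$ into consecutive intervals $\Delta_0,\dots,\Delta_p$ of lengths $\psi_0,\dots,\psi_p$. For $1\le i\le2p$ put
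\[
\psi_{ij}=2p\cdot\operatorname{length}\left(\Delta_j\cap\left[\tfrac{i-1}{2p},\tfrac{i}{2p}\right]\right), \qquad \Phi_i=\sum_{j=0}^p\psi_{ij}C_j.
\]
We have $\sum_j\psi_{ij}=1$ and $0\le\psi_{ij}\le2p\,\psi_j$. So the functions $\Phi_i$ are continuous and intrinsic on $\cK$. At each $(f,x)\in\cK$ they have the following properties.
\begin{enumerate}
\item[(a)] For all $i$, the point $x+\Phi_iF(x)$ lies in $\BB_{n+1}$, as a convex combination of points in this ball.
\item[(b)] If $\omega_f(x)\le\rho$, then $\Phi_i=C_0$ for all $i$.
\item[(c)] For at least $p$ indices $i$, there is a $j$ with $\Phi_i=C_j$ and $(f,x)\in U_j$. This is because the $p$ division points meet the interiors of at most $p$ of the $2p$ intervals $[\frac{i-1}{2p},\frac{i}{2p}]$.
\end{enumerate}

Choose $\varepsilon\le1/(8L+8)$ so small that $\varepsilon'=\varepsilon\max_{\cK}|F|\le1$, and that the closed $\varepsilon'$-neighbourhood of $\cW_f(\rho/2)$ lies in $\cW_f(\rho)$ for all $f\in\cC_n$. Let $\beta_i$ be the block that Proposition \ref{prop:approx} provides for $\Phi_i$ and $\varepsilon$. Our random block is $\beta_i+\nu I$. Here $i$ is uniformly distributed on $\{1,\dots,2p\}$, and $\nu$ is a random scalar block, defined in Step 4, which is so small that \eqref{eq:approx} remains valid.

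By (C1) we have $|P(y)|^2\le|y|^2+2n$. So (a) gives $|T(x)|\le n+2+\varepsilon'\le R$. By (b), the implications \eqref{eq:local rule} hold with $y=T(x)$ whenever $\omega_f(x)\le\rho$. For an initial state $\xi\in\cW_f(r)$, $r\le\rho$, with nearest point $z\in W_f$, Gronwall's inequality bounds $|x(t)-\phi_t(z)|+|u(t)|$ by a uniform multiple of $|\xi-z|\le2n^2r$. This defines $\Lambda$ and proves the first statement.

With probability at least $1/2$, the index $i$ is as in (c). If $j\ge1$, or if $j=0$ and $x\in\cW_f(2\rho)$, then $T(x)\in\cW_f(\rho)$. In the remaining case we have $x\in\cE_f(2\rho)$ and $\omega_f(T(x))\ge2\omega_f(x)$, and this exceeds $2\rho$ unless $x\in\cE_f(\rho)$. This proves the second statement.

\medskip
\noindent\textbf{\textsc{Step 4:}} We define $\nu$ and prove the third statement. Fix $i$, and let $\ell\ge2$ be the length of $\beta_i$. Enumerate the open intervals with rational endpoints in $(1,\ell)\setminus\mathbb Z$. Let $\chi_j\ge0$ be a smooth function that is positive exactly on the $j$-th interval, with $\|\chi_j\|_{C^j}\le2^{-j}\eta$ for a small $\eta>0$. We put $\nu=\sum_j\gamma_j\chi_j$, where the $\gamma_j$ are independent and uniformly distributed on $[-1,1]$. At each non-integer rational $t\in(1,\ell)$, the law of $\nu(t)$ has no atoms. So almost surely the gain $B(t)$ is invertible at all these times, and we restrict to such realizations.

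Let the block start at time $0$ in a point outside $E_f$. If this point lies in $W_f$, it is fixed by $T$ and there is nothing to prove. Otherwise the signal $e(t)=x(t)-hx(t-1)$ satisfies $e(1)\ne0$. Fix $z\in E_f$. Then $f(z)=0$ and $hz=z$, so the block map takes the value $z$ exactly when $x(\ell)=z$.

We claim that $x(\ell)=z$ implies $e\not\equiv0$ on $[\ell-1,\ell]$. Otherwise $x$ solves \eqref{eq:ode} on this interval, and so $x\equiv z$ there. Then $e\equiv0$ gives $x\equiv z$ on $[\ell-2,\ell-1]$. If $\ell\ge3$, equation \eqref{eq:control} gives $Be\equiv0$ on $[\ell-2,\ell-1]$, and hence $e\equiv0$ there. Continuing backwards we arrive at $e(1)=0$, which is a contradiction.

If $\chi_j$ is supported in $[\ell-1,\ell]$, then $\gamma_j$ does not affect the delayed term. Therefore
\[
\frac{\partial x(\ell)}{\partial\gamma_j}=\int_{\ell-1}^{\ell}\chi_j(t)\,\Psi(\ell,t)\,e(t)\,dt,
\]
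where $\Psi$ is the transition matrix of $\dot y=[f'(x(t))+B(t)]y$. This integral is nonzero if $\chi_j$ is supported close enough to a point where $e\ne0$. So, up to a null set, the event $x(\ell)=z$ is contained in the union over $j$ of the events
\[
x(\ell)=z, \qquad \partial x(\ell)/\partial\gamma_j\ne0.
\]
If all coefficients except $\gamma_j$ are fixed, the $j$-th event consists of isolated values of $\gamma_j$. By Fubini's theorem it has probability zero. Since $E_f$ is finite, the third statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In both parts we concatenate independent random blocks, and we denote by $\xi_i$ the initial state of the $i$-th block. Of the assumption $f(x(0))\ne0$ we only use that $x(0)\notin E_f$. By the third statement of Proposition \ref{prop:random}, almost surely $\xi_i\notin E_f$ for all $i$.

We use L\'evy's zero-one law: the conditional probability of an event determined by the blocks, given the blocks before the $i$-th, converges almost surely to the indicator of that event. In particular, the event has probability one if almost surely these conditional probabilities are at least $1/8$ infinitely often.

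\medskip

For the first part we may assume that $R\ge n+3$. We use independent copies of one random block from Proposition \ref{prop:random}. By Lemma \ref{lem:concat}, every realization stabilizes every wave. All $\xi_i$ lie in $\BB_R$. On $\cE_f(\rho)\setminus E_f$ the function $\omega_f$ is positive and bounded, and it at least doubles in each step. So almost surely $\xi_i\notin\cE_f(\rho)$ for infinitely many $i$. For each such $i$, the conditional probability that $\xi_{i+2}\in\cW_f(\rho)$ is at least $1/4$. Hence almost surely some $\xi_i$ lies in $\cW_f(\rho)$, and Lemma \ref{lem:concat} gives exponential convergence to a wave.

\medskip

For the second part we construct the levels recursively. Let $b_n$ be a bound for the norms of all blocks of levels less than $n$, with $b_1=0$, and put
\[
R_n=n+3+(2b_n)^n.
\]
Proposition \ref{prop:random}, applied to $n$ and $R_n$, gives the random block of level $n$ and constants $\rho_n$ and $\Lambda_n$. We take the sequence $\rho_n$ nonincreasing. After all levels have been constructed, we choose the numbers $k_n$ by \eqref{eq:schedule} and form the scheduled gain. It depends only on $N$ and $h$.

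Let $f$ be superlinearly damped and satisfy Hypothesis \ref{hyp:global}. Then $f\in\cC_n$ for all large $n$, so every realization stabilizes every wave by Lemma \ref{lem:concat}. Fix an initial history. Choose $n_0$ such that for all $n\ge n_0$ we have $f\in\cC_n$, $|x(0)|\le n$, and $\langle f(x),x\rangle\le-|x|^{2+1/n}$ for $|x|\ge n$.

We claim that for $n\ge n_0$ all blocks of level $n$ start in $\BB_{R_n}$. Suppose that $|x(t)|$ reaches the value $R_n$ for the first time at some $t>0$, not later than the beginning of level $n$. The gain vanishes on $[0,1]$, so the initial history plays no role, and at this time
\[
\frac12\frac{d}{dt}|x(t)|^2\le-R_n^{2+1/n}+2b_nR_n^2<0.
\]
This is impossible. So level $n$ starts in $\BB_{R_n}$, and its block maps leave this ball invariant. This proves the claim, and hence Proposition \ref{prop:random} applies to all blocks of level at least $n_0$.

Let $n(i)$ be the level of the $i$-th block. The doubling argument from the first part shows that almost surely $\xi_i\notin\cE_f(\rho_{n(i)})$ for infinitely many $i$. Consider such an $i$ with $n(i)\ge n_0$, and put $m=n(i+1)$. By the second statement of Proposition \ref{prop:random}, each of the following events has conditional probability at least $1/2$, given the past and the preceding events.
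\begin{enumerate}
\item The state $\xi_{i+1}$ lies outside $\cE_f(2\rho_{n(i)})$, and hence outside $\cE_f(2\rho_m)$.
\item The state $\xi_{i+2}$ lies in $\cW_f(\rho_m)$. Then level $m+1$ also starts in this set, and hence outside $\cE_f(2\rho_{m+1})$.
\item The first block of level $m+1$ ends in $\cW_f(\rho_{m+1})$.
\end{enumerate}
If all three occur, then by \eqref{eq:schedule} the other $k_{m+1}-1$ blocks of level $m+1$ bring the state into $\cW_f(\delta_{m+2})$. So the event that some level $n\ge n_0$ starts in $\cW_f(\delta_n)$ has conditional probability at least $1/8$ for infinitely many $i$. It therefore has probability one. On this event the solution converges to a wave, by Lemma \ref{lem:concat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basin}]
Choose $n$ with $f\in\cC_n$, and take the random gain from the first part of the preceding proof. The set $\cW_f(\rho)$ is invariant under all its block maps. So $\PP(\xi_i\notin\cW_f(\rho))\to0$ for every $x(0)\in\BB_R\setminus E_f$. By dominated convergence and Fubini's theorem, there are an $i$ and a realization for which the set of $x(0)\in\BB_R$ with $\xi_i\notin\cW_f(\rho)$ has measure less than $\varepsilon$. We repeat the blocks of this realization up to the $i$-th periodically. The resulting gain is periodic because $h$ has finite order, and the first case of Lemma \ref{lem:concat} applies to it.
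\end{proof}

\section{Discussion and outlook}

For a constant scalar gain, the position of the eigenvalues of the twisted monodromy operator decides whether control is possible \cite{dWS21, dW22}. Proposition \ref{prop:polynomial} explains why this changes for time-dependent gains: the closed loop can apply any admissible polynomial to this operator. What remains of the noninvasive character of the feedback is the condition $Q(1)=1$. The only obstruction that it creates for a family of simple waves is the topological one in Theorem \ref{thm:periodic}. The proof of Theorem \ref{thm:universal} also applies to a $1$-periodic solution of a $1$-periodically forced system that has no multiplier $1$, with $h=I$, with $W$ a single point and with $\Pi_z=0$. So the same function $b$ also stabilizes the orbits to which the odd-number limitation \cite{Nak97} applies.

Independence of the model has a price. In Theorem \ref{thm:universal}, the size of the basin and the length of the transient depend on the system, and we do not claim stability that is uniform in the initial time. The unbounded gains rely on an exact delay and on a signal without noise. In Theorem \ref{thm:global}, the solution can make large excursions before it is captured. Our compactness arguments give no useful bounds on these excursions or on the gain. It would be valuable to know the smallest amplitude and the shortest period that are possible in Theorem \ref{thm:periodic} for a given set $K$.

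We used superlinear damping only once, to obtain radii $R_n$ that do not depend on the durations of the earlier levels. We do not know whether the second part of Theorem \ref{thm:global} holds under Hypothesis \ref{hyp:global} alone; the Lorenz equations, for example, fall under the first part only. Two further questions are whether model-independent gains exist when only some components of the state are measured and actuated, as in many experiments, and whether the delay can be adapted so that not even the period has to be known.

\begin{thebibliography}{FFHS10}

\bibitem[CHT18]{CHT18}
A.~Cetinkaya, T.~Hayakawa and M.~A.~F. bin Mohd Taib.
Stabilizing unstable periodic orbits with delayed feedback control in act-and-wait fashion.
arXiv:1801.05135, 2018.

\bibitem[dW22]{dW22}
B.~de Wolff.
Equivariant Pyragas control of discrete waves.
arXiv:2210.02211, 2022.

\bibitem[dWS21]{dWS21}
B.~de Wolff and I.~Schneider.
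Geometric invariance of determining and resonating centers: odd- and any-number limitations of Pyragas control.
\emph{Chaos} 31, 2021. arXiv:2103.09168.

\bibitem[ENV85]{ENV85}
M.~Eiermann, W.~Niethammer and R.~S. Varga.
A study of semiiterative methods for nonsymmetric systems of linear equations.
\emph{Numer. Math.} 47:505--533, 1985.

\bibitem[FFG+07]{FFG+07}
B.~Fiedler, V.~Flunkert, M.~Georgi, P.~H\"ovel and E.~Sch\"oll.
Refuting the odd-number limitation of time-delayed feedback control.
\emph{Phys. Rev. Lett.} 98:114101, 2007.

\bibitem[FFHS10]{FFHS10}
B.~Fiedler, V.~Flunkert, P.~H\"ovel and E.~Sch\"oll.
Delay stabilization of periodic orbits in coupled oscillator systems.
\emph{Phil. Trans. R. Soc. A} 368:319--341, 2010.

\bibitem[HA12]{HA12}
E.~W. Hooton and A.~Amann.
Analytical limitation for time-delayed feedback control in autonomous systems.
\emph{Phys. Rev. Lett.} 109:154101, 2012.

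\bibitem[Ins06]{Ins06}
T.~Insperger.
Act-and-wait concept for continuous-time control systems with feedback delay.
\emph{IEEE Trans. Control Syst. Technol.} 14:974--977, 2006.

\bibitem[KK04]{KK04}
D.~A. Knoll and D.~E. Keyes.
Jacobian-free Newton--Krylov methods: a survey of approaches and applications.
\emph{J. Comput. Phys.} 193:357--397, 2004.

\bibitem[Leo14]{Leo14}
G.~A. Leonov.
Pyragas stabilizability via delayed feedback with periodic control gain.
\emph{Systems Control Lett.} 69:34--37, 2014.

\bibitem[LM02]{LM02}
L.~Luo and D.~Miller.
Near optimal LQR performance for uncertain first order systems.
In \emph{Proceedings of MTNS}, Notre Dame, 2002.

\bibitem[Mar63]{Mar63}
D.~W. Marquardt.
An algorithm for least-squares estimation of nonlinear parameters.
\emph{J. Soc. Indust. Appl. Math.} 11:431--441, 1963.

\bibitem[Mil06]{Mil06}
D.~E. Miller.
Near optimal LQR performance for a compact set of plants.
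\emph{IEEE Trans. Automat. Control} 51:1423--1439, 2006.

\bibitem[Nak97]{Nak97}
H.~Nakajima.
On analytical properties of delayed feedback control of chaos.
\emph{Phys. Lett. A} 232:207--210, 1997.

\bibitem[PP16]{PP16}
V.~Pyragas and K.~Pyragas.
Act-and-wait time-delayed feedback control of nonautonomous systems.
\emph{Phys. Rev. E} 94:012201, 2016.

\bibitem[Pyr92]{Pyr92}
K.~Pyragas.
Continuous control of chaos by self-controlling feedback.
\emph{Phys. Lett. A} 170:421--428, 1992.

\bibitem[Ran95]{Ran95}
T.~Ransford.
\emph{Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem[Rud87]{Rud87}
W.~Rudin.
\emph{Real and Complex Analysis}. Third edition, McGraw-Hill, 1987.

\bibitem[Sie16]{Sie16}
J.~Sieber.
Generic stabilizability for time-delayed feedback control.
\emph{Proc. R. Soc. A} 472, 2016. arXiv:1508.05671.

\bibitem[SS97]{SS97}
H.~G. Schuster and M.~B. Stemmler.
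Control of chaos by oscillating feedback.
\emph{Phys. Rev. E} 56:6410--6417, 1997.

\end{thebibliography}

\end{document}
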